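\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\bigo}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\mD}{\mathcal D}
\newcommand{\sH}{\mathscr H}
\newcommand{\spec}{\mathfrak S}
\newcommand{\fg}{\widehat g}
\newcommand{\fu}{\widehat u}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tnum}{\rm(\roman*)}
\newcommand{\rnum}{\rm(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
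\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Summation of the Foias--Saut expansion]{Summation of the Foias--Saut expansion and the range of the normalization map for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier--Stokes equations, long-time behavior, asymptotic expansions, normalization map, Riesz means}
\subjclass[2020]{35Q30; 76D05; 35C20; 37L10; 40G99}

\begin{document}

\begin{abstract}
The recovery of solutions of the three-dimensional Navier--Stokes equations from their long-time asymptotic expansions is studied. The domain is periodic, or bounded with the no-slip condition. For potential forces, we prove that one explicit sequence of Riesz means sums the Foias--Saut expansion of every Leray--Hopf weak solution, uniformly on each half-line on which the solution is regular. No smallness, non-resonance or Diophantine condition is needed. This gives a formula for the inverse of the normalization map. We also prove that a formal solution is the expansion of a true one if and only if it passes a root test of Cauchy--Hadamard type, and we deduce a characterization of the range of the normalization map. The theory extends to a class of exponentially decaying forces, and to localized vorticities in the whole space. The proofs use the Laplace transform along paths in complex time.
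\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Consider a viscous, incompressible fluid in a three-dimensional domain $\Omega$, with the viscosity scaled to one. Under a body force $\mathbf f(\mathbf x,t)$, its velocity $\mathbf u(\mathbf x,t)$ and pressure $p(\mathbf x,t)$ solve the Navier--Stokes equations (NSE)
\begin{equation}\label{nse}
\frac{\partial\mathbf u}{\partial t}+(\mathbf u\cdot\nabla)\mathbf u-\Delta\mathbf u=-\nabla p+\mathbf f,\qquad \operatorname{div}\mathbf u=0.
\end{equation}
Either $\Omega$ is a periodic box with arbitrary periods and $\mathbf u$ has zero average, or $\Omega$ is smooth and bounded and $\mathbf u$ vanishes on its boundary. We write $u(t)=\mathbf u(\cdot,t)$ and $u^0=u(0)$.

For potential forces, Foias and Saut \cite{FS84,FS87} show that every global regular solution has an asymptotic expansion
\begin{equation}\label{expand}
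u(t)\sim\sum_{\mu\in\cS}q_\mu(t)e^{-\mu t}\quad\text{as }t\to\infty.
\end{equation}
Here, $\cS$ is the additive semigroup generated by the eigenvalues $\Lambda$ of the Stokes operator, and the $q_\mu$'s are polynomials. With $R_\Lambda$ denoting the eigenprojections, they introduce the \emph{normalization map}
\[
W(u^0)=\big(R_\Lambda q_\Lambda(0)\big)_\Lambda .
\]
It is analytic and one-to-one, and all the $q_\mu$'s are computed from $W(u^0)$ by a recursion. It turns the NSE into a normal form which is solved by quadratures, and which is linear when there are no resonances. In this sense, $W$ is a Cole--Hopf transform for the NSE. See \cite{FHS1} for the normal form and \cite{FHS2} for a survey.

The theory is extended to Gevrey spaces in \cite{HM1}, and to exponentially decaying forces in \cite{HM2}. Forces with power, logarithmic and more complicated coherent decay are treated in \cite{CaH1,CaH2,H}. For those slowly decaying forces, all solutions share one expansion. In contrast, the expansion \eqref{expand} distinguishes the solutions.

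All of these expansion theorems fix the number of terms and let $t\to\infty$. To turn $W$ into a method of solution, one has to answer two other questions.
\begin{enumerate}[label=(Q\arabic*)]
\item How is $u(t)$, at a given finite time, computed from the series \eqref{expand}?
\item Which sequences are values of $W$?
\end{enumerate}
The second one is posed in \cite[Section 5]{FHS2}. There are two obstacles. The degree of $q_\mu$ may grow linearly in $\mu$, so the recursion produces factorials. Also, the elements of $\cS$ may come arbitrarily close to the eigenvalues, so it produces small divisors.

The closest earlier results concern the cubic periodic box. Foias, Hoang, Olson and Ziane give sufficient conditions for the convergence of \eqref{expand} in \cite{FHOZ1}. In \cite{FHOZ2}, they place the range of $W$ in a sequence space with doubly exponentially small weights. Recently, Liu, Lu and Shi \cite{LLS} have used the finite truncations of $W$ to build a different map, which is a topological conjugacy to the Stokes flow near zero. To our knowledge, neither question has been answered for general data.

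The aim of this paper is to answer both. Regarding (Q1), set
\begin{equation}\label{phiN}
\phi_N(s)=\big(1-(s/N)^{\rho_N}\big)^{m_N},\qquad m_N=\lceil N\ln N\rceil,\qquad \rho_N=1+(\ln N)^{-1/2}.
\end{equation}
We will prove that every global regular solution satisfies
\begin{equation}\label{introsum}
u(t)=\lim_{N\to\infty}\ \sum_{\mu<N}\phi_N\Big(-\ddt\Big)\big(q_\mu(t)e^{-\mu t}\big)\quad\text{in }H^1(\Omega)^3,\text{ uniformly for }t\ge0.
\end{equation}
The sums are finite, and $\phi_N$ depends on neither the domain nor the solution. At $t=0$, this expresses $W^{-1}$ as a limit of explicit polynomials.

Regarding (Q2), scale the first eigenvalue to one. Every sequence $\xi=(\xi_\Lambda)_\Lambda$, with $\xi_\Lambda$ in the eigenspace of $\Lambda$, generates a formal series \eqref{expand}. We will prove that this series is the expansion of a solution defined for large $t$ if and only if
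\begin{equation}\label{introtest}
\limsup_{n\to\infty}\ \frac1n\sup_{0\le\lambda\le n}\Big\|\sum_{\mu<\lambda}\Big(\lambda+\ddt\Big)^{2n}\big(q_\mu(t)e^{-\mu t}\big)\Big|_{t=0}\Big\|_{H^1}^{1/(2n)}<\infty.
\end{equation}
Moreover, $\xi$ is a value of $W$ exactly when, in addition, the sums in \eqref{introsum} stay bounded in some sector around the positive axis.

The idea is the following. The Laplace transform of $u$ is meromorphic, and the terms of \eqref{expand} give its principal parts. Since $u$ extends to an exponentially widening domain of complex times, the transform obeys a bound that involves the distance to the real axis but not the positions of the poles. A multiplier with a zero of high order at $s=N$ therefore lets a contour cross the real axis at $N$, however the poles cluster there. The same bound shows that the series is the Laplace transform of a distribution whose order grows linearly. Condition \eqref{introtest} expresses this fact, and any series satisfying it can be summed.

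Several ingredients are borrowed. Complex time for the NSE goes back at least to \cite{FT}. Exponentially widening domains, together with a Phragm\'en--Lindel\"of uniqueness argument, are used for the periodic NSE by Foias, Hoang and Nicolaenko \cite{FHN}. Reading an expansion from the poles of a Laplace transform is a method of Agmon and Nirenberg \cite{AN}. Riesz means of fixed order are classical \cite{HR}. In finite dimensions, series like \eqref{expand} are studied on such domains by Ilyashenko \cite{Il} and, in the presence of small divisors, by \'Ecalle \cite{Ec}.

Section \ref{Prelim} contains the functional setting and the formal solutions. The means and the root test are defined in section \ref{method}. In section \ref{complex}, we extend the solutions to complex time. Section \ref{linear} develops the summation theory for vector-valued holomorphic functions. The main results are Theorems \ref{mainthm}, \ref{mainthm2} and \ref{mainthm3} in section \ref{results}. Section \ref{further} gives consequences for the cubic box and for the whole space.

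\section{Preliminaries on the NSE}\label{Prelim}

The following conventions are in force.
\begin{itemize}
\item Real spaces and (bi)linear maps are identified with their complexifications whenever complex values occur.
\item For $0<\theta<\pi/2$, we set $\Sigma_\theta=\{z\in\C\setminus\{0\}:|\arg z|<\theta\}$. Complex powers are principal values.
\item The constant $C$ may change from line to line. It may depend on the equation and on the function or series at hand, but not on $n,N,\lambda,s,t,z$.
\end{itemize}

\subsection{Functional setting}

Let $H$ be an infinite-dimensional real Hilbert space with norm $|\cdot|$. Let $A$ be a positive self-adjoint operator in $H$ with compact inverse, spectrum $\spec(A)$ and least eigenvalue $\Lambda_1$. Denote by $R_\mu$ the orthogonal projection onto $\ker(A-\mu)$, which is zero if $\mu\notin\spec(A)$. Let $V=\mD(A^{1/2})$ with $\|v\|=|A^{1/2}v|$, and let $Y$ be the completion of $H$ in the norm $|v|_Y=|A^{-1/4}v|$. Then $V\subset H\subset Y\subset V'$.

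\begin{assumption}\label{A1}
The map $B:V\times V\to Y$ is bilinear, and $|B(u,v)|_Y\le K\|u\|\,\|v\|$ for a constant $K$ and all complex $u,v$.
\end{assumption}

We study the equation
\begin{equation}\label{fctnse}
u'+Au+B(u,u)=f.
\end{equation}
For the NSE, $H$ and $V$ are the usual spaces of solenoidal fields, $A$ is the Stokes operator, and $B(u,v)$ and $f$ are the Leray projections of $(u\cdot\nabla)v$ and $\mathbf f$, see \cite{CF}. Potential forces correspond to $f=0$. Assumption \ref{A1} follows from
\[
\Big|\int_\Omega((u\cdot\nabla)v)\cdot w\dd\mathbf x\Big|\le\|u\|_{L^6}\|\nabla v\|_{L^2}\|w\|_{L^3}
\]
and the embeddings $V\subset L^6$ and, by interpolation, $\mD(A^{1/4})\subset L^3$.

For $x=\Re z>0$, the spectral theorem gives
\begin{equation}\label{semi}
\|e^{-zA}v\|\le e^{-\Lambda_1x}\|v\|,\qquad \|e^{-zA}h\|\le\big(\Lambda_1^{3/4}+x^{-3/4}\big)e^{-\Lambda_1x}|h|_Y.
\end{equation}

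\begin{definition}
Let $I$ be an interval and $f\in C(I,Y)$. A \emph{regular solution} on $I$ is a function $u\in C(I,V)\cap C^1(I,V')$ that satisfies \eqref{fctnse} in $V'$. It is \emph{decaying} if $I=[t_0,\infty)$ and $\liminf_{t\to\infty}\|u(t)\|=0$.
\end{definition}

Equivalently, a regular solution is a function in $C(I,V)$ that satisfies the variation of constants formula. Such solutions exist locally, are determined by their initial values, and continue as long as $\|u(t)\|$ stays bounded, see \cite[Chapter 3]{Henry}.

For the NSE with $f\in L^2_{\rm loc}([0,\infty),H)$ and $|f(t)|=\bigo(e^{-at})$, $a>0$, the energy inequality gives $\int_0^\infty\|u\|^2\dd t<\infty$. Hence a Leray--Hopf weak solution is decaying on every half-line on which it is regular. Such a half-line always exists, by the small-data theory and weak-strong uniqueness.

\subsection{Formal solutions and the normalization map}

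Fix a set $\cS\subset(0,\infty)$ that contains $\spec(A)$, is closed under addition, and has finitely many elements in each bounded interval. Put $\mu_*=\min\cS$. When $f=0$, we take for $\cS$ the semigroup generated by $\spec(A)$, unless stated otherwise.

\begin{definition}
Let $X$ be a Banach space. A \emph{formal series} in $X$ is a family $\fg=(g_\mu)_{\mu\in\cS}$, where $g_\mu(t)=q_\mu(t)e^{-\mu t}$ and each $q_\mu$ is an $X$-valued polynomial. It is \emph{finite} if only finitely many terms are nonzero. We write $g\sim\fg$ if
\[
\Big\|g(t)-\sum_{\mu\le\lambda}g_\mu(t)\Big\|_X=\bigo(e^{-\lambda t})\quad\text{as real }t\to\infty,\text{ for every }\lambda>0.
\]
\end{definition}

Expansions are unique. They can be multiplied, and integrated over $[t,\infty)$, term by term.

Let $h$ be a $Y$-valued polynomial and $\zeta\in R_\mu H$. The problem $q'+(A-\mu)q=h$, $R_\mu q(0)=\zeta$, has exactly one $V$-valued polynomial solution, namely,
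\begin{equation}\label{polysol}
q(t)=\zeta+\int_0^tR_\mu h(\tau)\dd\tau+\sum_{j\ge0}(-1)^j\big[(A-\mu)^{-1}(I-R_\mu)\big]^{j+1}h^{(j)}(t).
\end{equation}

Suppose $f\sim(p_\mu(t)e^{-\mu t})_\mu$ in $Y$. A formal series in $V$ is a \emph{formal solution} if
\begin{equation}\label{recur}
q_\mu'+(A-\mu)q_\mu=p_\mu-\sum_{\mu'+\mu''=\mu}B(q_{\mu'},q_{\mu''})\quad\text{for all }\mu\in\cS.
\end{equation}
Let $\cS_A=\prod_{\Lambda\in\spec(A)}R_\Lambda H$. By \eqref{polysol}, each $\xi\in\cS_A$ determines exactly one formal solution $\fu_\xi$ with $R_\Lambda q_\Lambda(0)=\xi_\Lambda$ for all $\Lambda$. Its coefficients $q_\mu(t;\xi)$ are polynomials in $t$ and in the $\xi_\Lambda$'s with $\Lambda\le\mu$. Induction in \eqref{recur} gives
\begin{equation}\label{degree}
\deg_t q_\mu\le\mu/\Lambda_1-1\quad\text{if }f=0.
\end{equation}

For the NSE, the next statement is due to \cite{FS87,HM2}. We recall the argument, since we need it under Assumption \ref{A1} alone.

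\begin{proposition}\label{FSexp}
Suppose $f$ has an expansion in $Y$, and $u$ is a regular solution on a half-line with $\|u(t)\|=\bigo(e^{-bt})$ for some $b>0$. Then $u\sim\fu_\xi$ in $V$ for a unique $\xi\in\cS_A$.
\end{proposition}

\begin{proof}
Say that $\lambda$ is attained if $\|u-U\|=\bigo(e^{-\lambda t})$ for the sum $U$ of some finite formal series. The number $b$ is attained with $U=0$. Suppose $\lambda$ is attained, and let $\delta=\min\{b,\mu_*/2\}$. Then $f-B(u,u)=P+h$, where $P$ is the sum of a finite series in $Y$ and $|h|_Y=\bigo(e^{-(\lambda+\delta)t})$.

By \eqref{polysol}, there is a finite series whose sum satisfies $U_1'+AU_1=P$. Thus $v=u-U_1$ solves $v'+Av=h$. For each eigenvalue $\Lambda<\lambda+\delta$, integrating $(e^{\Lambda t}R_\Lambda v)'$ over $[t,\infty)$ gives
\[
R_\Lambda v=c_\Lambda e^{-\Lambda t}+\bigo(e^{-(\lambda+\delta)t}).
\]
On the remaining spectral subspace, \eqref{semi} holds with $\lambda+\delta$ in place of $\Lambda_1$. So the remaining part of $v$ is $\bigo(te^{-(\lambda+\delta)t})$ in $V$. Hence $\lambda+\delta/2$ is attained.

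It follows that every $\lambda$ is attained, and $u$ has an expansion. Comparing the expansions in $V'$ of the two sides of $u(t)=\int_t^\infty(Au+B(u,u)-f)\dd\tau$ yields \eqref{recur}.
\end{proof}

Let $f=0$. Denote by $\cR$ the set of initial values of decaying solutions on $[0,\infty)$. For the NSE, this is the set of all data in $V$ with global regular solutions. These solutions decay exponentially, see Lemma \ref{ctime} below. The \emph{normalization map} $W:\cR\to\cS_A$ is defined by $u\sim\fu_{W(u^0)}$.

The \emph{normal form flow} $\Psi_\tau$, $\tau\in\R$, is defined on $\cS_A$ by $\fu_{\Psi_\tau\xi}(t)=\fu_\xi(t+\tau)$. Thus $W(u(t))=\Psi_tW(u^0)$.

\section{The summation method}\label{method}

Let $\fg=(q_\mu(t)e^{-\mu t})_\mu$ be a formal series in $X$. For a scalar function $\varphi(s)$ that is smooth on $(0,\infty)$, define the finite sum
\[
\langle\fg,\varphi\rangle_\lambda=\sum_{\mu\in\cS,\ \mu<\lambda}\big[q_\mu(-\partial_s)\varphi\big](\mu).
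\]
The choice $\varphi(s)=e^{-st}$ gives the ordinary partial sum $\sum_{\mu<\lambda}g_\mu(t)$.

\begin{definition}
For integers $N\ge3$, the \emph{Riesz means} of $\fg$ are
\begin{equation}\label{means}
\cM_N\fg(t)=\big\langle\fg,\phi_N(s)e^{-st}\big\rangle_N
=\sum_{\mu<N}e^{-\mu t}\sum_{j\ge0}\frac{(-1)^j}{j!}\phi_N^{(j)}(\mu)\,q_\mu^{(j)}(t),
\end{equation}
where $\phi_N$ is given by \eqref{phiN}.
\end{definition}

This is the meaning of the sum in \eqref{introsum}. The only properties of the parameters that we use are
\begin{equation}\label{param}
1<\rho_N\le2,\qquad\rho_N\to1,\qquad m_N/N\to\infty,\qquad\varepsilon_N:=m_N^{1/\rho_N}/N\to0.
\end{equation}

\begin{definition}\label{testdef}
For $m\in\N$ and $\lambda\ge0$, let
\[
Q_m(\lambda)=\big\langle\fg,(\lambda-s)^m\big\rangle_\lambda=\sum_{\mu<\lambda}\Big(\lambda+\ddt\Big)^mg_\mu(t)\Big|_{t=0}.
\]
The series $\fg$ \emph{passes the root test of order} $k\in\N$ if $\deg q_\mu\le k\mu$ for all $\mu$, and
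\begin{equation}\label{test}
\limsup_{n\to\infty}\ \frac1n\sup_{0\le\lambda\le n}\|Q_{kn}(\lambda)\|_X^{1/(kn)}<\infty.
\end{equation}
It \emph{passes the root test} if it does so for some $k$.
\end{definition}

If the $q_\mu$'s are nonnegative constants, then \eqref{test} is the Cauchy--Hadamard condition $\sum_{\mu\le n}q_\mu\le C^n$. In general, the test allows large terms that cancel each other.

We will also use the cut-off functions of Ehrenpreis, see \cite[Section 1.4]{Hor}. Given $k$ and $n$, let $J=4kn+1$. Fix a smooth probability density supported in $[0,1]$, and rescale it to $[0,n/J]$. Let $\chi_n$ be the convolution of the indicator of $(-\infty,n]$ with $J$ copies of the rescaled density. Placing at most one derivative on each copy, we obtain
\begin{equation}\label{chi}
\chi_n=1\text{ on }(-\infty,n],\qquad\chi_n=0\text{ on }[2n,\infty),\qquad|\chi_n^{(j)}|\le C^j\text{ for }0\le j\le4kn+1.
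\end{equation}
The \emph{smooth partial sums} of order $k$ are $\cP_n\fg(t)=\langle\fg,\chi_n(s)e^{-st}\rangle_{2n}$.

\begin{definition}
For $a>0$ and $T\ge0$, let
\[
\Pi_{a,T}=\big\{t\in\C:\Re t>T,\ |\Im t|<e^{a(\Re t-T)}\big\}.
\]
An $X$-valued function $g$, defined for large real $t$, belongs to $\sH_a(X)$ if it extends holomorphically to some $\Pi_{a,T}$, with $\|g(t)\|_X\le Ce^{-a\Re t}$ there. We set $\sH(X)=\bigcup_{a>0}\sH_a(X)$.
\end{definition}

The classes $\sH_a(X)$ increase as $a$ decreases. The sum of any finite formal series belongs to $\sH(X)$.

\section{Solutions in complex time}\label{complex}

\begin{lemma}\label{ctime}
Let $0<b\le\Lambda_1$ and $f\in\sH_{2b}(Y)$. Let $u$ be a decaying solution on $[t_0,\infty)$.
\begin{enumerate}[label=\tnum]
\item One has $u\in\sH_b(V)$.
\item If $f$ is holomorphic in a complex neighborhood of $[t_0,\infty)$, then $u$ extends holomorphically to $t_0+\Sigma_\theta$ for some $\theta>0$, with $\|u(t)\|\le Ce^{-b\Re t}$ there.
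\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: a contraction in a sector.} Let $\eta=\cos\theta$. For a holomorphic function $h:\Sigma_\theta\to Y$ with $|h(z)|_Y\le e^{-2b\Re z}$, set
\[
\mathcal Ih(z)=z\int_0^1e^{-(1-\sigma)zA}h(\sigma z)\dd\sigma.
\]
This is a holomorphic function with values in $V$. With $x=\Re z$, \eqref{semi} gives
\begin{equation}\label{duh}
\|\mathcal Ih(z)\|\le\frac{|z|}{x}e^{-bx}\int_0^x\big(\Lambda_1^{3/4}+(x-\sigma)^{-3/4}\big)e^{-b\sigma}\dd\sigma\le\frac{C_0}{\eta}\min\{1,x^{1/4}\}e^{-bx},
\end{equation}
where $C_0$ depends only on $b$ and $\Lambda_1$.

Let $|f(t)|_Y\le Me^{-2b\Re t}$ on $\Pi_{2b,T_0}$. Suppose $\tau$ is large and $\eta\ge e^{-b\tau}$. For $x+iy\in\Sigma_\theta$, we have $|y|<xe^{b\tau}\le e^{2b(\tau+x-T_0)}$. Hence $\tau+\Sigma_\theta\subset\Pi_{2b,T_0}$. Consider the map
\[
\Phi v(z)=e^{-zA}u(\tau)+\mathcal I\big[f(\tau+\cdot)-B(v,v)\big](z)
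\]
on holomorphic functions $v:\Sigma_\theta\to V$, with the norm $\sup_z e^{b\Re z}\|v(z)\|$. Put
\[
r=2\|u(\tau)\|+2C_0Me^{-2b\tau}/\eta.
\]
By \eqref{duh}, $\Phi$ is a contraction of the closed ball of radius $r$ provided that
\begin{equation}\label{small}
4C_0Kr\le\eta.
\end{equation}
On the positive axis, the fixed point is a regular solution with initial value $u(\tau)$. So it extends $u(\tau+\cdot)$. Extensions from different sectors agree, because the sectors are convex and their intersection contains a real half-line.

\textit{Step 2: proof of} (i). Take $\eta=1/2$ first. Since $u$ is decaying, \eqref{small} holds at some large $\tau$. Therefore $\|u(t)\|\le M_1e^{-bt}$ for $t\ge t_0$.

Next, take $\eta=Le^{-b\tau}$ with $L\ge1$. Then $r\le2(M_1+C_0M)e^{-b\tau}$. If $L$ is fixed and large, \eqref{small} holds for all large $\tau$. Let $t=\tau+1+iy\in\Pi_{b,T}$. For large $T$,
\[
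\eta\,|1+iy|\le 2Le^{-b\tau}e^{b(\tau+1-T)}=2Le^{b(1-T)}<1.
\]
Thus $t\in\tau+\Sigma_\theta$ and $\|u(t)\|\le r\le Ce^{-b\Re t}$. This proves (i).

\textit{Step 3: proof of} (ii). We may assume $T\ge t_0$. For $\tau\in[t_0,T+1]$, consider $\Phi$ on $\Sigma_{\pi/4}\cap\{|z|<\delta\}$. Thanks to the factor $x^{1/4}$ in \eqref{duh}, it is a contraction of a fixed ball for some $\delta>0$ independent of $\tau$. Hence $u$ is holomorphic and bounded on
\[
\{t_0+x+iy:\ 0<x<T+1-t_0,\ |y|<\min\{x,\delta/2\}\}.
\]
The union of this set with $\Pi_{b,T}$ contains $t_0+\Sigma_\theta$ for small $\theta$.
\end{proof}

\section{Summation of the expansions of holomorphic functions}\label{linear}

In this section, $X$ is a complex Banach space with norm $\|\cdot\|$, and $\fg=(q_\mu(t)e^{-\mu t})_\mu$. The relation $g\sim\fg$ is only assumed along the real axis.

\subsection{The Laplace transform}

\begin{lemma}\label{laplace}
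Let $g\in C([t_0,\infty),X)\cap\sH_a(X)$ and $g\sim\fg$. The function
\[
G(s)=\int_0^\infty e^{s\tau}g(t_0+\tau)\dd\tau,
\]
which is bounded for $\Re s\le0$, extends meromorphically to $\C$ with all its poles in $\cS$. For $\varphi$ holomorphic near $\mu\in\cS$,
\begin{equation}\label{res}
\operatorname*{Res}_{s=\mu}\ \varphi(s)e^{st_0}G(s)=-\big[q_\mu(-\partial_s)\varphi\big](\mu).
\end{equation}
Moreover,
\begin{equation}\label{Gbound}
\|G(x+iy)\|\le C^{1+x}\Big(1+\frac{1+x}{|y|}\Big)^{1+x/a}\quad\text{for }x\ge0,\ y\ne0.
\end{equation}
In particular, the pole at $\mu$ has order at most $1+\mu/a$, and $\deg q_\mu\le\mu/a$.
\end{lemma}

\begin{proof}
We have $e^{st_0}G(s)=\int_{t_0}^\infty e^{st}g(t)\dd t$. The remainder $g-\sum_{\mu\le\lambda}g_\mu$ contributes a function that is holomorphic for $\Re s<\lambda$. A term $t^je^{-\mu t}$ contributes $j!(\mu-s)^{-j-1}$ plus an entire function. This proves the continuation and \eqref{res}.

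Let $g$ be holomorphic on $\Pi_{a,T}$ with $T\ge t_0$, and let $\|g\|\le M$ on $[t_0,\infty)\cup\Pi_{a,T}$. Fix $\sigma_0>0$ with $ae^{a\sigma_0}\ge1$. Given $x\ge0$ and $y>0$, put
\[
\kappa=(1+x)/y,\qquad\sigma=T-t_0+\sigma_0+a^{-1}\ln(1+\kappa).
\]
Consider the path made of $[0,\sigma]$ and the ray $\tau=\sigma+r(1+i\kappa)$, $r\ge0$. On the ray, $t_0+\tau\in\Pi_{a,T}$, because $\kappa r<e^{a\sigma_0}(1+\kappa)e^{ar}$.

The integral of $e^{s\tau}g(t_0+\tau)$ along this path is holomorphic in the half-plane $\{\Re s<\kappa\Im s\}$. By Cauchy's theorem, it equals $G(s)$ for real $s<0$. Hence it equals $G$ in the whole half-plane, which contains $x+iy$. For $s=x+iy$, we have $|e^{s\tau}|=e^{x\sigma-r}$ on the ray. Therefore
\[
\|G(x+iy)\|\le Me^{x\sigma}(\sigma+1+\kappa),
\]
which gives \eqref{Gbound}. For $y<0$, use the conjugate path. The last assertion follows by taking $x=\mu$ and $y\to0$.
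\end{proof}

\subsection{Convergence of the Riesz means}

\begin{proposition}\label{riesz}
In addition to the hypotheses of Lemma \ref{laplace}, let $g$ be holomorphic on $t_0+\Sigma_{3\theta}$, where $0<\theta<\pi/6$, with $\|g(t)\|\le Ce^{-a\Re t}$ there. Then
\begin{equation}\label{sectconv}
\lim_{N\to\infty}\ \sup_{z\in\Sigma_\theta\cup\{0\}}\big\|\cM_N\fg(t_0+z)-g(t_0+z+\varepsilon_N)\big\|=0.
\end{equation}
In particular, $\cM_N\fg\to g$ uniformly on $[t_0,\infty)$.
\end{proposition}

\begin{proof}
\textit{Step 1: inversion.} Let $\psi=\pi/2-\theta$. Let $\Gamma$ consist of the two rays $\arg s=\pm\psi$, oriented upward. As in the previous proof, for $\arg s=\pm\psi$ the integral defining $G(s)$ can be rotated to $\arg\tau=\pm2\theta$. There, $\Re(s\tau)=-|s||\tau|\sin\theta$. Thus
\begin{equation}\label{Gray}
\|G(s)\|\le C/(1+|s|)\quad\text{on }\Gamma.
\end{equation}
For $z\in\Sigma_\theta$, we insert the rotated integrals, and apply Fubini's theorem and Cauchy's formula. This gives
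\begin{equation}\label{inv}
\frac1{2\pi i}\int_\Gamma e^{-sz}G(s)\dd s=\frac1{2\pi i}\int_{\partial\Sigma_{2\theta}}\frac{g(t_0+\tau)}{\tau-z}\dd\tau=g(t_0+z).
\end{equation}

\textit{Step 2: a closed contour.} Write $m,\rho,\varepsilon$ for $m_N,\rho_N,\varepsilon_N$, and let $c=\sin(\theta/2)$. Take $N$ so large that $\rho\psi\le\pi/2-\theta/2$, $cm\ge1$ and $m\ge1+N/a$. Use the variable $w=(s/N)^\rho$, so that $\phi_N(s)=(1-w)^m$.

Let $\Gamma_N$ be the part of $\Gamma$ where $|w|\le c$. Since $\cos(\rho\psi)\ge c$,
\begin{equation}\label{oneminus}
|1-w|^2=1-2|w|\cos(\rho\psi)+|w|^2\le1-c|w|\quad\text{on }\Gamma_N.
\end{equation}
Let $\gamma_N$ consist of the two arcs in the $s$-plane that correspond to the segments from $w=ce^{\pm i\rho\psi}$ to $w=1$. Together, $\Gamma_N$ and $\gamma_N$ form a clockwise contour around $(0,N)$. By Lemma \ref{laplace}, $\phi_NG$ has no pole at $s=N$. So \eqref{res} yields
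\begin{equation}\label{MNint}
\cM_N\fg(t_0+z)=\frac1{2\pi i}\int_{\Gamma_N\cup\gamma_N}\phi_N(s)e^{-sz}G(s)\dd s.
\end{equation}
The contour lies in $\{|\arg s|\le\psi\}$. Hence $|e^{-sz}|\le1$ on it, and on $\Gamma$, for $z\in\Sigma_\theta\cup\{0\}$.

\textit{Step 3: the arcs.} Let $\beta=(1-c^2)^{1/2}<1$. On the two segments,
\[
c^2\le|w|\le1,\qquad|1-w|\le\beta,\qquad|\Im w|\ge c\sin\psi\,|1-w|.
\]
It follows that $\gamma_N$ has length at most $CN$, and that $0\le\Re s\le N$ on it. Also,
\[
|\Im s|=N|w|^{1/\rho}\sin\frac{|\arg w|}{\rho}\ge\frac N2|\Im w|\ge \frac{N|1-w|}{C}.
\]
Then \eqref{Gbound} gives
\[
\|\phi_N(s)G(s)\|\le C^N|1-w|^{m-1-N/a}\le C^N\beta^{m-1-N/a}\quad\text{on }\gamma_N.
\]
Since $m/N\to\infty$, the integral over $\gamma_N$ tends to zero uniformly in $z$.

\textit{Step 4: the rays.} Put $\zeta=\varepsilon s$, so that $w=\zeta^\rho/m$. For $\zeta\in\Gamma$, let $F_N(\zeta)=(1-\zeta^\rho/m)^m$ if $|\zeta|^\rho\le cm$, and $F_N(\zeta)=0$ otherwise. We compare \eqref{MNint} with \eqref{inv} at the point $z+\varepsilon$. By \eqref{Gray}, the part of \eqref{MNint} over $\Gamma_N$ differs from $g(t_0+z+\varepsilon)$ by at most
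\begin{equation}\label{raydiff}
C\int_\Gamma\big|F_N(\zeta)-e^{-\zeta}\big|\,\frac{|{\rm d}\zeta|}{|\zeta|}.
\end{equation}
By \eqref{param}, $F_N(\zeta)\to e^{-\zeta}$ pointwise. By \eqref{oneminus},
\[
|F_N(\zeta)-1|\le m|w|\le|\zeta|\ \text{ if }|\zeta|\le1,\qquad|F_N(\zeta)|\le e^{-c|\zeta|/2}\ \text{ if }|\zeta|\ge1.
\]
So \eqref{raydiff} tends to zero by dominated convergence, and \eqref{sectconv} follows. The last assertion holds because $g$ is uniformly continuous on $[t_0,\infty)$.
\end{proof}

For $t_0>T$ and small $\theta$, the sector $t_0+\Sigma_{3\theta}$ lies in $\Pi_{a,T}$. This gives the following consequence.

\begin{corollary}\label{unique}
If $g\in\sH(X)$ has the zero expansion, then $g(t)=0$ for all large $t$.
\end{corollary}

\subsection{The root test}

\begin{proposition}\label{rootprop}
\begin{enumerate}[label=\tnum]
\item If $g\in\sH_a(X)$ and $g\sim\fg$, then $\fg$ passes the root test of every order $k\ge1+1/a$.
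\item If $\fg$ passes the root test of order $k$, then there is $g\in\sH(X)$ with $g\sim\fg$. For some $C$ and $T$, it satisfies
\begin{equation}\label{geom}
\|g(t)-\cP_n\fg(t)\|\le\big(C(1+t)^{5k}e^{-t}\big)^n\quad\text{for all }t>T,\ n\in\N.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma \ref{laplace} with a large $t_0$. It gives the bound on the degrees. Let $0<\lambda\le n$ and $m=kn$, so that $m\ge1+\lambda/a$. Then $(\lambda-s)^mG(s)$ has no pole at $s=\lambda$. By \eqref{res},
\[
Q_m(\lambda)=\frac1{2\pi i}\oint(\lambda-s)^me^{st_0}G(s)\dd s,
\]
taken clockwise over the rectangle with vertices $\pm in$ and $\lambda\pm in$. On the left side, $G$ is bounded. On the horizontal sides, $\|G\|\le C^n$ by \eqref{Gbound}. On these three sides, $|\lambda-s|\le2n$. On the right side, $s=\lambda+iy$ and
\[
\|(\lambda-s)^mG(s)\|\le C^n|y|^m(3n/|y|)^{1+\lambda/a}\le C^nn^m.
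\]
Therefore $\|Q_m(\lambda)\|\le(Cn)^m$, which is \eqref{test}.

(ii) By \eqref{test}, $\|Q_{kn}(\lambda)\|\le(Cn)^{kn}$ for all $n\in\N$ and $0\le\lambda\le n$. Let $m=kn$, and let $\varphi\in C^\infty(\R)$ vanish on $[n,\infty)$. For $s\le n$, Taylor's formula reads
\[
\varphi(s)=\frac{(-1)^{m+1}}{m!}\int_s^n(\lambda-s)^m\varphi^{(m+1)}(\lambda)\dd\lambda.
\]
It can be differentiated $m$ times in $s$ without boundary terms. Since $\deg q_\mu\le m$ for $\mu<n$, we obtain
\[
\langle\fg,\varphi\rangle_n=\frac{(-1)^{m+1}}{m!}\int_0^nQ_m(\lambda)\varphi^{(m+1)}(\lambda)\dd\lambda.
\]
Using $m!\ge(m/e)^m$, we deduce
\begin{equation}\label{distr}
\|\langle\fg,\varphi\rangle_n\|\le C^n\sup_{[0,n]}|\varphi^{(kn+1)}|.
\end{equation}

Let $\Re t\ge0$. Apply \eqref{distr}, with $4n$ in place of $n$, to $\varphi(s)=(\chi_{n+1}-\chi_n)(s)e^{-st}$. This function is supported in $[n,4n]$. By \eqref{chi} and the Leibniz rule,
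\begin{equation}\label{incr}
\|\cP_{n+1}\fg(t)-\cP_n\fg(t)\|\le C^n(C+|t|)^{4kn+1}e^{-n\Re t}\le\big(C_1(1+|t|)^{5k}e^{-\Re t}\big)^n.
\end{equation}

Let $a=\min\{\mu_*/2,1/(20k)\}$. For large $T$ and $t\in\Pi_{a,T}$, we have $1+|t|\le2e^{a\Re t}$, and hence
\[
C_1(1+|t|)^{5k}e^{-\Re t}\le e^{-\Re t/2}\le1/2.
\]
So $\cP_n\fg$ converges uniformly on $\Pi_{a,T}$ to a holomorphic function $g$. Summing \eqref{incr} gives \eqref{geom}, as well as $\|g(t)-\cP_n\fg(t)\|\le2e^{-n\Re t/2}$.

The terms of $\cP_1\fg$ are bounded on $\Pi_{a,T}$ by $C(1+|t|)^{k\mu}e^{-\mu\Re t}\le Ce^{-a\Re t}$. Thus $g\in\sH_a(X)$. Finally, $\cP_n\fg-\sum_{\mu\le n}g_\mu$ is the sum of a finite series with exponents larger than $n$. Taking $n\ge2\lambda$ for each $\lambda$ shows that $g\sim\fg$.
\end{proof}

\section{Main results and proofs}\label{results}

Assumption \ref{A1} is in force. For the force, we require the following.

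\begin{assumption}\label{B1}
The function $f$ belongs to $\sH(Y)$ and has an asymptotic expansion in $Y$.
\end{assumption}

This covers $f=0$ and all finite sums $\sum p_\mu(t)e^{-\mu t}$. By section \ref{linear}, it says precisely that, for large $t$, the force is the sum of a series that passes the root test. An expansion of $f$ alone would not suffice. Indeed, for an eigenvector $v$ of $A$, the function $e^{-t^2}v$ solves \eqref{fctnse} with some force, and both have the zero expansion.

\subsection{Summation of the expansion}

\begin{theorem}\label{mainthm}
Under Assumption \ref{B1}, let $u$ be a decaying solution on $[t_0,\infty)$. Then $u\sim\fu_\xi$ for a unique $\xi\in\cS_A$, and the following statements hold.
\begin{enumerate}[label=\tnum]
\item If $f$ is holomorphic in a complex neighborhood of $[t_0,\infty)$, then
\[
\lim_{N\to\infty}\ \sup_{t\ge t_0}\|u(t)-\cM_N\fu_\xi(t)\|=0.
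\]
\item The series $\fu_\xi$ passes the root test of some order $k$. There are $C$ and $T$ such that
\[
\|u(t)-\cP_n\fu_\xi(t)\|\le\big(C(1+t)^{5k}e^{-t}\big)^n\quad\text{for all }t>T,\ n\in\N.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $b\in(0,\Lambda_1]$ with $f\in\sH_{2b}(Y)$. By Lemma \ref{ctime}(i), $u\in\sH_b(V)$. Proposition \ref{FSexp} then gives $\xi$. Part (i) follows from Lemma \ref{ctime}(ii) and Proposition \ref{riesz}.

By Proposition \ref{rootprop}(i), $\fu_\xi$ passes the root test. The function $g$ of Proposition \ref{rootprop}(ii) equals $u$ for large $t$, by Corollary \ref{unique}. So \eqref{geom} gives part (ii).
\end{proof}

In particular, consider any Leray--Hopf weak solution of the NSE with a potential force. Part (i) applies on every half-line $[t_0,\infty)$ on which the solution is regular. Part (ii) shows that, at each large time, the smooth partial sums converge geometrically.

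\subsection{Realization of formal solutions}

\begin{theorem}\label{mainthm2}
Under Assumption \ref{B1}, let $\xi\in\cS_A$. There is a regular solution $u$ on some half-line with $u\sim\fu_\xi$ if and only if $\fu_\xi$ passes the root test. Two such solutions coincide for large $t$.
\end{theorem}

\begin{proof}
A solution with an expansion is decaying. So the necessity and the uniqueness follow from Theorem \ref{mainthm}(ii).

Suppose $\fu_\xi$ passes the test. Proposition \ref{rootprop}(ii) gives $u\in\sH(V)$ with $u\sim\fu_\xi$. As a limit of the $\cP_n\fu_\xi$'s, it is real for real $t$. Choose $a$ and $T$ such that both $u$ and $f$ satisfy the bounds of the class $\sH_a$ on $\Pi_{a,T}$. This domain is invariant under shifts to the right. Therefore,
\[
r(t)=u(t)-\int_0^\infty\big[Au+B(u,u)-f\big](t+\tau)\dd\tau
\]
defines a function in $\sH_a(V')$. Its expansion is computed term by term, and vanishes by \eqref{recur}. By Corollary \ref{unique}, $r(t)=0$ for large $t$. Differentiating this identity gives \eqref{fctnse}.
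\end{proof}

\subsection{The inverse and the range of the normalization map}

Now let $f=0$. After rescaling $t$, $u$ and $A$, we may assume $\Lambda_1=1$. For $\xi\in\cS_A$, let $Q_m(\lambda;\xi)$ be the sums of Definition \ref{testdef} for $\fu_\xi$, and set
\[
\varrho(\xi)=\limsup_{n\to\infty}\ \frac1n\sup_{0\le\lambda\le n}\|Q_{2n}(\lambda;\xi)\|^{1/(2n)}.
\]
Each of $Q_m(\lambda;\xi)$ and $\cM_N\fu_\xi(t)$ is a polynomial in finitely many components of $\xi$, given by \eqref{polysol} and \eqref{recur}.

\begin{theorem}\label{mainthm3}
Let $f=0$ and $\Lambda_1=1$.
\begin{enumerate}[label=\tnum]
\item For $\xi=W(u^0)$ with $u^0\in\cR$, one has $\cM_N\fu_\xi\to u$ in $V$, uniformly on $[0,\infty)$. In particular,
\[
W^{-1}(\xi)=\lim_{N\to\infty}\cM_N\fu_\xi(0).
\]
\item The orbit of the range under the normal form flow is
\[
\bigcup_{\tau\in\R}\Psi_\tau W(\cR)=\{\xi\in\cS_A:\varrho(\xi)<\infty\}.
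\]
\item A sequence $\xi\in\cS_A$ belongs to $W(\cR)$ if and only if $\varrho(\xi)<\infty$ and, for some $\theta>0$,
\begin{equation}\label{sectbd}
\sup_{N\ge3}\ \sup_{t\in\Sigma_\theta}\|\cM_N\fu_\xi(t)\|<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem \ref{mainthm}(i) with $t_0=0$.

(ii) By translation in time, $\xi$ belongs to the left-hand side exactly when $\fu_\xi$ is the expansion of a regular solution on some half-line. Such a solution lies in $\sH_1(V)$, by Lemma \ref{ctime} with $b=1$. Then $\varrho(\xi)<\infty$, by Proposition \ref{rootprop}(i) with $k=2$. Conversely, if $\varrho(\xi)<\infty$, then $\fu_\xi$ passes the test of order $2$, in view of \eqref{degree}. Theorem \ref{mainthm2} provides the solution.

(iii) Let $\xi\in W(\cR)$. Then $\varrho(\xi)<\infty$ by (ii). Lemma \ref{ctime}(ii) and \eqref{sectconv} give the bound \eqref{sectbd} for large $N$. Each of the remaining means is bounded on $\Sigma_\theta$, being the sum of a finite series.

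Conversely, suppose both conditions hold. By (ii) and Theorem \ref{mainthm}(i), the means converge on some half-line to a regular solution $u$ with $u\sim\fu_\xi$. By \eqref{sectbd} and Vitali's theorem \cite[Theorem A.5]{ABHN}, they converge locally uniformly on $\Sigma_\theta$. The limit is a bounded holomorphic extension of $u$, and it is real on $(0,\infty)$. By the identity theorem, it satisfies \eqref{fctnse} in $V'$ throughout $\Sigma_\theta$.

Thus $u$ is bounded in $V$, and $u'$ is bounded in $V'$, on $(0,\infty)$. Hence $u(\tau)$ converges weakly in $V$ to some $u^0$ as $\tau\to0^+$. Passing to the limit in the variation of constants formula on $[\tau,t]$ gives
\[
u(t)=e^{-tA}u^0-\int_0^te^{-(t-\sigma)A}B(u(\sigma),u(\sigma))\dd\sigma.
\]
By \eqref{semi}, the right-hand side is continuous in $V$ at $t=0$. Therefore $u^0\in\cR$ and $W(u^0)=\xi$.
\end{proof}

\begin{remark}
We comment on the scope of these results.
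\begin{enumerate}[label=\rnum]
\item Suppose no eigenvalue of $A$ is a sum of two or more eigenvalues. This holds for generic bounded domains \cite{CKL}. Then the $q_\mu$'s are constant in $t$, $\Psi_t=e^{-tA}$, and Theorem \ref{mainthm3}(i) becomes
\[
u(t)=\lim_{N\to\infty}\sum_{\mu<N}\big(1-(\mu/N)^{\rho_N}\big)^{m_N}q_\mu e^{-\mu t}\quad\text{for all }t\ge0.
\]
This is true however small the divisors $\Lambda-\mu$ are.

\item In a periodic box, one may take $H=\mD(A^\alpha e^{\sigma A^{1/2}})$ with $\alpha\ge1/2$ and $\sigma\ge0$. Assumption \ref{A1} then follows from \cite[Lemma 2.1]{HM1}. So the means also converge in the Gevrey--Sobolev norms of \cite{HM1,H}, on any half-line on which $u$ is a decaying solution in that setting.

\item We do not assert that the ordinary partial sums of \eqref{expand} converge. Forces with the oscillating factors allowed in \cite[Theorem 2.7]{H} are not covered. For the slowly decaying forces of \cite{CaH1,CaH2,H}, the expansion does not depend on the solution, so no analogue of Theorem \ref{mainthm} is possible for it.
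\end{enumerate}
\end{remark}

\section{Further statements}\label{further}

\subsection{The cubic periodic box}

Let $\Omega$ be the $2\pi$-periodic box and $f=0$. Then $\Lambda_1=1$ and $\cS=\N$. The first corollary replaces the doubly exponential bounds of \cite{FHOZ2} on the components $W_n(u^0)$ by factorial ones.

\begin{corollary}
For each $u^0\in\cR$, there is $C>0$ such that, for all $n\in\N$ and $t\ge1$,
\[
\|W_n(u^0)\|\le\|q_n(0)\|\le C^nn!,\qquad\Big\|u(t)-\sum_{j=1}^nq_j(t)e^{-jt}\Big\|\le C^nn!\,e^{-(n+1/2)t}.
\]
For a small $c>0$, truncation at $n=\lfloor ce^t\rfloor$ therefore gives an error $\bigo(\exp(-ce^t))$.
\end{corollary}

\begin{proof}
Use Lemma \ref{laplace} with $t_0=0$ and $a=1$, and write $s=x+iy$. The function $[(s-n)(s-n-1)]^{n+2}G(s)$ is holomorphic on the rectangle $n\le x\le n+1$, $|y|\le1$. On its boundary, $|(s-n)(s-n-1)|\le2|y|$. So \eqref{Gbound} bounds this function there by $C^n(n+3)^{n+2}$.

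By the maximum principle, $\|G\|\le C^nn!$ for $x=n+1/2$ and $|y|\le1$. For $|y|\ge1$ and $0\le x\le n+1$, the same bound comes directly from \eqref{Gbound}. Since $q_n(0)=-\operatorname{Res}_{s=n}G$, integration over the rectangle with vertices $n\pm1/2\pm i$ gives the first estimate.

Next, move the part of $\Gamma$ with $x<n+1/2$ in \eqref{inv} onto the line $x=n+1/2$. By \eqref{res}, the residues give the partial sum. The vertical segment has length at most $Cn$, and \eqref{Gray} applies on the rest of $\Gamma$. This gives the second estimate. Finally, $C^nn!e^{-nt}\le e^{-n}$ when $n\le e^{t-1}/C$.
\end{proof}

The root test also relates ordinary convergence to the shape of the range. For $\tau\in\R$, let $e^{-\tau A}\xi=(e^{-n\tau}\xi_n)_n$. This is the linear Stokes flow on $\cS_A$, as opposed to $\Psi_\tau$.

\begin{corollary}
For $\xi\in\cS_A$, the following are equivalent.
\begin{enumerate}[label=\rnum]
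\item There is $C$ with $\|q_n(t;\xi)\|\le C^n(1+|t|)^n$ for all $n\in\N$ and $t\in\C$.
\item $\varrho(e^{-\tau A}\xi)<\infty$ for all $\tau\in\R$.
\item $\varrho(e^{-\tau A}\xi)<\infty$ for all $\tau$ in a set of positive measure.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{recur}, $q_n(t;e^{-\tau A}\xi)=z^nq_n(t;\xi)$, where $z=e^{-\tau}$. Under (a), the series $\sum z^nq_n(t;\xi)e^{-nt}$ converges on some $\Pi_{1/2,T}$ to a function in $\sH_{1/2}(V)$, and is its expansion. Proposition \ref{rootprop}(i) and Theorems \ref{mainthm2} and \ref{mainthm3}(ii) give (b). Clearly, (b) implies (c).

Assume (c). There are a bounded set $E\subset(0,\infty)$ of positive measure and a constant $C$ such that
\[
\Big\|\sum_{j<\lambda}z^j\Big(\lambda-j+\ddt\Big)^{2n}q_j(t;\xi)\Big|_{t=0}\Big\|\le(Cn)^{2n}\quad\text{for }z\in E,\ n\in\N,\ 0\le\lambda\le n.
\]
By the Remez inequality \cite[Section 5.1]{BE}, the coefficients of a polynomial of degree at most $n$ are bounded by $C_E^n$ times its supremum on $E$. This extends to $V$-valued polynomials by duality. Hence each coefficient of $z^j$ above is at most $(Cn)^{2n}$. Taking $n=2j$ and $\lambda=j(1+x)$, we get
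\[
\Big\|\sum_{\ell<j}\binom{4j}{\ell}(jx)^{4j-\ell}q_j^{(\ell)}(0;\xi)\Big\|\le(Cj)^{4j}\quad\text{for }0<x\le1.
\]
Apply the same inequality in the variable $x$, and use $\binom{4j}{\ell}\ge j^\ell/\ell!$. It results in $\|q_j^{(\ell)}(0;\xi)\|/\ell!\le C^j$, which gives (a).
\end{proof}

\subsection{The whole space}

Let $\omega=\operatorname{curl}\mathbf u$, where $\mathbf u$ solves \eqref{nse} in $\R^3$ with $\mathbf f=0$. Following Gallay and Wayne \cite{GW}, write
\[
\omega(\mathbf x,t)=\frac1{1+t}\,w\Big(\frac{\mathbf x}{\sqrt{1+t}},\ln(1+t)\Big).
\]
Then $w(y,\tau)$ solves \eqref{fctnse} with $f=0$ and
\[
A=-\Delta-\tfrac12y\cdot\nabla-1,\qquad B(w,z)=(v\cdot\nabla)z-(z\cdot\nabla)v=\operatorname{curl}(z\times v),
\]
where $v$ is the Biot--Savart velocity of $w$. Let $H$ be the space of solenoidal fields in $L^2(\R^3,e^{|y|^2/4}{\rm d}y)^3$. It is invariant under $e^{-\tau A}$, which is the rescaled heat flow.

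The substitution $\widetilde w=e^{|y|^2/8}w$ turns $A$ into $-\Delta+|y|^2/16-1/4$. The eigenvalues of this operator are $(j+1)/2$, $j\ge0$. No nonzero eigenfunction with $j=0$ is solenoidal. So $\Lambda_1=1$ on $H$, and we take $\cS=\{1,3/2,2,\dots\}$. The norm $\|w\|$ is equivalent to $\|\widetilde w\|_{H^1}+\||y|\widetilde w\|_{L^2}$. Since $\|v\|_{L^\infty}+\|\nabla v\|_{L^3}\le C\|w\|_{H^1}$, we have
\begin{equation}\label{BR3}
|B(w,z)|\le\|v\|_{L^\infty}\|e^{|y|^2/8}\nabla z\|_{L^2}+\|\widetilde z\|_{L^6}\|\nabla v\|_{L^3}\le C\|w\|\,\|z\|.
\end{equation}
Thus Assumption \ref{A1} holds, and Theorem \ref{mainthm3} applies.

Asymptotic expansions in $\R^3$ are derived to second order in \cite{GW}, and to higher orders in \cite{KR}. The next theorem recovers the flow from its full expansion.

\begin{theorem}
Let $\mathbf u\in C([0,\infty),H^1)\cap L^2_{\rm loc}([0,\infty),H^2)$ solve the unforced NSE in $\R^3$. Assume $\omega(\cdot,0)\in V$, which is the case if it is smooth and compactly supported. Then $\omega(\cdot,0)\in\cR$. Consequently, $w$ has an expansion in $V$ to all orders, and the Riesz means of this expansion converge to $w$ in $V$, uniformly for $\tau\ge0$.
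\end{theorem}

\begin{proof}
By the energy equality, $\nabla\mathbf u\in L^2(0,\infty;L^2)$. So $\|\mathbf u\|_{L^2}\|\nabla\mathbf u\|_{L^2}$ is small at some time, and the standard small-data estimate gives $\Delta\mathbf u\in L^2(0,\infty;L^2)$. Agmon's inequality then yields
\[
\int_0^\infty\|v\|_{L^\infty}^2\dd\tau=\int_0^\infty\|\mathbf u\|_{L^\infty}^2\dd t<\infty.
\]

Consider the maximal regular solution of \eqref{fctnse} with initial value $\omega(\cdot,0)$. It coincides with $w$ on its interval of existence, by the uniqueness of strong solutions of the NSE. By \eqref{BR3}, it is locally square integrable with values in $\mD(A)$. Integration by parts gives $|\langle B(w,w),w\rangle_H|\le C\|v\|_{L^\infty}|w|\,\|w\|$. From this and \eqref{BR3},
\[
\frac{{\rm d}}{{\rm d}\tau}|w|^2+\|w\|^2\le C\|v\|_{L^\infty}^2|w|^2,\qquad\frac{{\rm d}}{{\rm d}\tau}\|w\|^2\le C\|w\|^4.
\]
By Gronwall's inequality, the first estimate bounds $\int\|w\|^2\dd\tau$ over the interval of existence. The second one then bounds $\|w\|$. Hence the solution is global and decaying, and Theorem \ref{mainthm3}(i) completes the proof.
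\end{proof}

\end{document}
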